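\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\tP}{\tilde P}
\newcommand{\tG}{\tilde\Gamma}
\DeclareMathOperator{\vol}{vol}

\title[Polytopes of $k$-fold semi-monotone sets]{Polytopes of $k$-fold semi-monotone minimal sets in degree one circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary continuous degree one circle map we study the invariant sets that are ordered like a rotation in the $k$-fold cover. For each irrational in the interior of the rotation interval, their invariant measures form a compact absolute retract containing an explicit $(k-1)$-dimensional convex polytope. For each rational, the periodic orbits are at least as numerous as the classes of lattice cubes in the polytope. For every rotation interval a single piecewise linear map attains all these bounds. This extends and sharpens a theorem of Boyland on bimodal maps. For a bimodal map we also show that the whole space of measures is a closed ball, except possibly at two irrationals. The main tool is a pair of sub- and supersolutions built from the slowest and fastest ordered orbits.
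\end{abstract}

\maketitle

\section{Introduction}

The rotation interval of a degree one circle map lists the average speeds of its orbits, and a basic problem is to decide how much dynamics this interval forces. The classical answers hold for all continuous maps. The interval forces a set of periods \cite{Mi}, a sharp lower bound for the entropy \cite{ALMM}, and, for each of its points, an invariant set ordered like a rigid rotation \cite{CGT}. We give an answer of the same generality for sets that are ordered in a finite cover.

Mather \cite{M2} studied such sets for area-preserving twist maps. When there is no invariant circle with a given irrational rotation number, he found a $(k-1)$-dimensional disk of Denjoy minimal sets with that rotation number, each ordered in the $k$-fold cover. Wang and Qin \cite{WQ} extended his work to variational recurrence relations, and Boyland \cite{B1} found disks of Denjoy minimal sets in the two-shift.

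Our starting point is Boyland's paper \cite{B2}. It treats a class $\mathcal G$ of piecewise smooth bimodal circle maps that expand on the increasing lap, and it indicates how to pass to other bimodal maps. Its main theorem gives, for each irrational $\alpha$ interior to the rotation interval, a $(k-1)$-dimensional disk of minimal sets ordered in the $k$-fold cover. It also gives at least $Cq_n^{k-1}$ such periodic orbits with rotation number $p_n/q_n\to\alpha$. The size of the disk and the constant $C$ come from a continuity argument and are not determined. Here we remove every hypothesis on the map except continuity, and we find the optimal disk and the optimal count.

Let $F:\R\to\R$ lift a continuous degree one map $f$, let $[a,b]$ be its rotation interval, and let $f_k$ be the induced map of $S_k=\R/k\Z$. Following \cite{B2}, a compact $f_k$-invariant set is \emph{$k$-fold semi-monotone} (kfsm) if $F$ is nondecreasing on its full lift to $\R$. Its projection to $S^1$ is also called kfsm. For irrational $\omega$, let $\cN_{k,\omega}(F)$ be the space of $f_k$-invariant probability measures whose support is kfsm with rotation number $\omega$, with the weak topology. Each is the unique invariant measure of a semi-Denjoy minimal set. Given a base point $x_0$, the \emph{skewness} of such a measure $\mu$ is the vector with entries $t_j=k\mu([x_0,x_0+j))$, $0<j<k$. This is the cumulative form of the skewness in \cite{B2}.

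Let $\cT_k\cong\R^k$ be the set of real sequences $(t_j)_{j\in\Z}$ with $t_{j+k}=t_j+k$. We identify $\cT_k$ modulo addition of constants with $\{t_0=0\}\cong\R^{k-1}$, and put $(\tau t)_j=t_{j+1}$. For $a<\omega<b$, let $\tP$ be the set of $t\in\cT_k$ such that, for all integers $j$, $m$ and $n\ge0$,
\begin{equation}\label{poly}
\begin{aligned}
t_{j+m}&\ge t_j+n\omega &&\text{if } m\ge nb,\\
t_{j+m}&\le t_j+n\omega &&\text{if } m\le na.
\end{aligned}
\end{equation}
Its quotient $P=P_k(a,b;\omega)\subset\R^{k-1}$ is a convex polytope of dimension $k-1$ (Lemma~\ref{polylem}).

\begin{theorem}\label{main}
Let $f$ be any continuous degree one circle map, $k\ge1$, and $\omega\in[a,b]$ irrational.
\begin{enumerate}[(a)]
\item $\cN_{k,\omega}(F)$ is a compact absolute retract, and so is contractible. It is a single point if $\omega=a$ or $\omega=b$.
\item If $a<\omega<b$, there is an embedding $t\mapsto\mu_t$ of $P$ into $\cN_{k,\omega}(F)$ such that $\mu_t$ has skewness $t$. The base point depends only on $F$. Projecting to $S^1$ embeds $P/\tau$, and hence a $(k-1)$-dimensional disk, into the $f$-invariant measures.
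\item If $a<\omega<b$ and $a,b$ are irrational, then every measure in $\cN_{k,\omega}(F)$ has its skewness in $P$.
\end{enumerate}
\end{theorem}

Informally, $t_j$ is the phase at which orbits cross $x_0+j$. The inequalities \eqref{poly} forbid crossing $m$ fundamental domains faster than $b$ allows or slower than $a$ allows. Every schedule of crossings that obeys these speed limits occurs.

For $\omega=p/q$ in lowest terms put $\delta=\gcd(p,k)/q$. A \emph{cube} is a set $\{t\in\cT_k: t^-\le t\le t^+\}$, where $t^\pm\in\cT_k$ have entries in $\delta\Z$ and each $t_j^+-t_j^-$ is $0$ or $\delta$. Thus cubes have all dimensions from $0$ to $k$. Let $N_k(a,b;p/q)$ be the number of cubes contained in $\tP$, counted modulo $\tau$ and addition of constants in $\delta\Z$.

\begin{theorem}\label{periodic}
Let $f$ be any continuous degree one circle map and $k\ge1$.
\begin{enumerate}[(a)]
\item If $a<p/q<b$, then $f$ has at least $N_k(a,b;p/q)$ kfsm periodic orbits with rotation number $p/q$.
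\item If $p_n/q_n$, in lowest terms, converges to an irrational $\alpha\in(a,b)$, then
\[
N_k(a,b;p_n/q_n)\sim\frac{2^k}{k}\,\vol P_k(a,b;\alpha)\left(\frac{q_n}{\gcd(p_n,k)}\right)^{k-1}.
\]
\end{enumerate}
\end{theorem}

Neither the polytope nor the count can be improved for any rotation interval.

\begin{theorem}\label{sharp}
For all $a<b$ there is a piecewise linear bimodal map with rotation interval $[a,b]$ such that, for all $k$ and all rotation numbers in $(a,b)$, the embedding $P\to\cN_{k,\omega}(F)$ in Theorem~\ref{main}(b) is onto and the bound in Theorem~\ref{periodic}(a) is an equality.
\end{theorem}

Boyland also asks for the shape of the set of all parameters realized by a given bimodal map. The next result describes its irrational slices.

\begin{theorem}\label{ball}
Let $F$ be bimodal and $\omega\in(a,b)$ irrational. For a suitable base point, skewness is a homeomorphism from $\cN_{k,\omega}(F)$ onto a set $\Gamma\subset\R^{k-1}$ containing $P$.
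\begin{enumerate}[(a)]
\item If $a$ and $b$ are irrational, then $\Gamma=P$.
\item Apart from at most two values of $\omega$, which depend only on $F$, the set $\Gamma$ is a piecewise linear closed $(k-1)$-ball for every $k$.
\end{enumerate}
\end{theorem}

We do not know whether the exceptions in (b) are needed. At those values we prove only that $\Gamma$ is an absolute retract lying between two explicit polytopes (Remark~\ref{outerrk}).

The proofs in \cite{B2} rest on a symbolic coding of the bimodal map. We use instead the hull functions of Aubry--Mather theory \cite{M1}, together with sub- and supersolutions as in Angenent \cite{An}. The new step is in Section~\ref{construct}. We slide the hull functions with rotation numbers $a$ and $b$ until they touch, and then reparametrize them to get an ordered pair of sub- and supersolutions for each point of $P$.

Several other ideas are borrowed. An analog of skewness parametrizes the rotation sets of $z\mapsto z^d$ \cite{GT}. Polytopes cut out by bounds on differences of coordinates are studied in \cite{LP}. Order preserving maps that commute with translations are known to be nonexpansive \cite{CT}, and their use as retractions parallels \cite{AGV}. The maps in Theorem~\ref{sharp} are taken from the constant slope family used to minimize entropy in \cite{ALMM}.

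\section{Preliminaries}

\subsection{Circle maps and the rotation interval}
A \emph{lift} is a continuous $F:\R\to\R$ with $F(x+1)=F(x)+1$. Its upper and lower maps are the nondecreasing lifts $F_+(x)=\sup_{x'\le x}F(x')$ and $F_-(x)=\inf_{x'\ge x}F(x')$. We use the following standard facts; see \cite{CGT} and \cite[Chapter 3]{ALM}.
\begin{enumerate}[(R1)]
\item A nondecreasing lift $H$ has a single rotation number $\rho(H)$, which is continuous and nondecreasing in $H$. If $n\geq1$ and $\rho(H)<m/n$, then $H^n(x)<x+m$ for all $x$, and likewise with both inequalities reversed.
\item If $\rho(H)$ is irrational, the circle map of $H$ has a unique minimal set, called \emph{semi-Denjoy}, and a unique invariant probability measure. The measure is nonatomic and supported on this set, and its distribution function $h$ satisfies $h\circ H=h+\rho(H)$. After rescaling, the same holds on $S_k$.
\item $a=\rho(F_-)$ and $b=\rho(F_+)$. Each $\omega\in[a,b]$ is the rotation number of a $1$-fold semi-monotone minimal set, which is a periodic orbit if $\omega$ is rational.
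\end{enumerate}
Two minimal sets of $f_k$ with the same projection to $S^1$ differ by a deck transformation, since one meets a translate of the other.

\subsection{Hull functions}
Let $\cM_k$ be the set of nondecreasing $u:\R\to\R$ with $u(s+k)=u(s)+k$. Inequalities between functions are pointwise unless we say otherwise. Put $u^c(s)=u(s+c)$ and $\|u-u'\|=\int_0^k|u-u'|$. Since $\int_0^k(u^c-u)=kc$,
\begin{equation}\label{squeeze}
u^{-\epsilon}\le u'\le u^{\epsilon}\quad\text{implies}\quad\|u-u'\|\le2k\epsilon .
\end{equation}

Let $\mu_u$ be the measure on $S_k$ obtained by pushing forward normalized Lebesgue measure on $[0,k)$ by $u$. Every probability measure arises in this way, from a generalized inverse of its distribution function. We have $\mu_u=\mu_{u'}$ exactly when $u'=u^c$ a.e.\ for some $c$. Each $u$ has one translate that is \emph{normalized} by $\int_0^k(u(s)-s)\,ds=0$. The normalized functions form a compact convex subset of $L^1[0,k]$, on which $u\mapsto\mu_u$ is continuous and injective. So this map is a homeomorphism onto the probability measures on $S_k$.

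\begin{definition}
Fix $\omega$. A function $u\in\cM_k$ is a \emph{subsolution} if $F\circ u\le u^\omega$, a \emph{supersolution} if $F\circ u\ge u^\omega$, and a \emph{hull function} if $F\circ u=u^\omega$.
\end{definition}

The one-sided limits $u(s^-)$ and $u(s^+)$ of a hull function are again hull functions. Every value of a hull function is a point with rotation number $\omega$.

\begin{lemma}\label{hull}
Let $\omega$ be irrational.
\begin{enumerate}[(a)]
\item Hull functions are strictly increasing.
\item $\cN_{k,\omega}(F)=\{\mu_u: u\text{ is a hull function}\}$, and this space is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a hull function is constant on an open interval. Then it is constant on each translate of that interval by $n\omega+mk$ with $n\ge0$. These translates cover $\R$, which is impossible. This proves (a).

If $u$ is a hull function, then $\mu_u$ is invariant. Its lifted support is the set of values $u(s^\pm)$, on which $F$ is nondecreasing. Conversely, let $\mu\in\cN_{k,\omega}(F)$. Interpolate $F$ linearly across the gaps of the lifted support to get a nondecreasing map $H$. By (R2) the distribution function $h$ of $\mu$, scaled so that $h(x+k)=h(x)+k$, satisfies $h\circ H=h+\omega$. The function $u(s)=\min h^{-1}(s)$ takes values in the lifted support, and $\mu_u=\mu$. Also $F(u(s))\in h^{-1}(s+\omega)$, which is a single point for all but countably many $s$. By left continuity $u$ is a hull function.

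Finally, an $L^1$ limit of hull functions satisfies $F\circ u=u^\omega$ a.e., so its left continuous version is a hull function. This gives compactness.
\end{proof}

For irrational $\omega$, the \emph{crossing sequence} of a hull function $u$ is the unique $t\in\cT_k$ with $u(s)<x_0+j$ for $s<t_j$ and $u(s)>x_0+j$ for $s>t_j$. Modulo constants it is the skewness of $\mu_u$. Skewness is continuous on $\cN_{k,\omega}(F)$ because the measures have no atoms.

For $\omega=p/q$, the number $\delta$ generates $\omega\Z+k\Z$. We call the points of $\Sigma=\delta(\Z+\frac12)$ \emph{sites}. On the full lift of a kfsm periodic orbit, $F$ is an increasing bijection, and so it shifts the points by a fixed number of places. Hence the kfsm periodic orbits of $f_k$ with rotation number $\omega$ are exactly the images of the strictly increasing maps $x:\Sigma\to\R$ with
\begin{equation}\label{enum}
x(s+k)=x(s)+k,\qquad F(x(s))=x(s+\omega).
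\end{equation}
This \emph{enumeration} is unique up to translating $s$ by $\delta\Z$, and it extends to a hull function that is a step function. Together with (R3) and Lemma~\ref{hull}, this shows that each $\omega\in[a,b]$ has a hull function in $\cM_1\subset\cM_k$.

\subsection{The polytope}
Let $t^\circ$ be the sequence $t^\circ_j=j$.

\begin{lemma}\label{polylem}
If $a<\omega<b$, then $P$ is a compact convex polytope. It contains every $t$ with $|t_i-t_j-(i-j)|\le\min(1,b-\omega,\omega-a)$ for all $i,j$. In particular $t^\circ$ is an interior point.
\end{lemma}

\begin{proof}
The inequalities \eqref{poly} with $n=0$ say that $t$ is nondecreasing, which gives
\begin{equation}\label{bound}
|t_{j+m}-t_j-m|\le k.
\end{equation}
So those with $n\min(b-\omega,\omega-a)\ge k$ are redundant. For each remaining $n\geq1$ only $m=\lceil nb\rceil$ and $m=\lfloor na\rfloor$ matter. The second assertion holds because $m-n\omega\ge b-\omega$ in the first line of \eqref{poly}, and $n\omega-m\ge\omega-a$ in the second, whenever $n\ge1$.
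\end{proof}

\noindent\textbf{Example: The model map.} The model map of \cite{B2} has $F(x)=3x$ on $[0,\frac12]$ and $F(x)=2-x$ on $[\frac12,1]$, with rotation interval $[0,1]$. Here $P$ is the simplex $\{t_{j+1}-t_j\ge\omega\}$, whose volume is $(k(1-\omega))^{k-1}/(k-1)!$.

\section{Subsolutions and the space of kfsm measures}

\subsection{Monotone iteration}
Fix $\omega\in[a,b]$. A hull function exists, and every element of $\cM_k$ lies between two of its translates.

\begin{lemma}\label{iterate}
Let $v$ be a subsolution. There is a least hull function $\Pi v\ge v$, and $\Pi v\le w$ for every supersolution $w\ge v$. The map $\Pi$ preserves order and satisfies $\Pi(v^c)=(\Pi v)^c$ and $\Pi(v-1)=\Pi v-1$.
\end{lemma}

\begin{proof}
Put $v_0=v$ and
\[
v_{n+1}(s)=\min\{x\ge v_n(s):F(x)\ge v_n(s+\omega)\}.
\]
Then $v_{n+1}\in\cM_k$ and $v_{n+1}\ge v_n$. If $v_n$ is a subsolution, the intermediate value theorem gives
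\[
F(v_{n+1}(s))=v_n(s+\omega)\le v_{n+1}(s+\omega),
\]
so $v_{n+1}$ is one also. If $w\ge v_n$ is a supersolution, then $x=w(s)$ competes in the minimum, so $w\ge v_{n+1}$. Thus the $v_n$ increase to a hull function lying below every supersolution above $v$. The remaining properties follow from this characterization.
\end{proof}

By continuity of $F$, a pointwise supremum of subsolutions that is bounded above is again a subsolution.

\subsection{The retraction and the endpoints}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
For $g\in\cM_k$ let $v_g$ be the supremum of all hull functions $u\le g$, and put $Rg=\Pi v_g$. The map $R$ preserves order, satisfies $R(g^c)=(Rg)^c$, and fixes every hull function.

Suppose that $g$ is strictly increasing, $\|g_n-g\|\to0$, and $\epsilon>0$. Then $g_n\to g$ at each continuity point of $g$. Using finitely many such points, with gaps shorter than $\epsilon/2$, we get $g^{-\epsilon}\le g_n\le g^\epsilon$ for large $n$. Applying $R$ and \eqref{squeeze} gives $\|Rg_n-Rg\|\le2k\epsilon$.

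So $g\mapsto\mu_{Rg}$ is continuous on the convex set $\mathcal C\subset L^1$ of normalized strictly increasing functions. By Lemma~\ref{hull} we may regard $\cN_{k,\omega}(F)$ as a compact subset of $\mathcal C$, and this map is a retraction onto it. A retract of a convex subset of a normed space is an absolute retract \cite{Du}.

Now let $\omega=b$. By (R2) there is a nondecreasing lift $h$ with $h\circ F_+=h+b$. For a hull function $u$, the function $g(s)=h(u(s))-s$ has period $k$. Since $F\le F_+$, it satisfies $g(s+b)\le g(s)$. Integrating shows that equality holds a.e., so by ergodicity $g$ is a.e.\ equal to a constant $c$. Thus $u(s)\in h^{-1}(s+c)$ a.e., and this set is a single point for all but countably many $s$. Hence $\mu_u$ is unique. The case $\omega=a$ uses $F_-$ in the same way.
\end{proof}

\section{The main construction}\label{construct}

\noindent\textbf{Standing assumption:} From now on $a<\omega<b$.

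\subsection{Aligning the slowest and fastest orbits}

\begin{lemma}\label{align}
There are $A,B\in\cM_1$ such that
\begin{enumerate}[(a)]
\item $F(A(s))=A(s+a)$ and $F(B(s))=B(s+b)$ for all $s$;
\item $A(s)<B(s')$ whenever $s<s'$;
\item $B(0)<A(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take hull functions $u_a,u_b\in\cM_1$ for $a$ and $b$. The set of $c$ with $u_a^c\le u_b$ a.e.\ is closed, nonempty and bounded above. Translate $u_a$ so that its maximum is $0$. For each $\epsilon>0$ there is then an $s_\epsilon\in[0,1]$ with $u_a(s_\epsilon+\epsilon)>u_b(s_\epsilon)$. A limit point $s_*$ of these as $\epsilon\to0$ satisfies $u_a(s_*^+)\ge u_b(s_*^-)$.

Put $A(s)=u_a((s+s_*)^+)$ and $B(s)=u_b((s+s_*)^-)$. Then (a) holds, and (b) and (c) hold with weak inequalities. They are strict because values of $A$ have rotation number $a$ while values of $B$ have rotation number $b$.
\end{proof}

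Put $\xi=B(0)$ and $\eta=A(0)$. By the lemma,
\begin{equation}\label{xieta}
\xi<\eta<\xi+1,\qquad F(\xi)=B(b)>A(a)=F(\eta).
\end{equation}
The interval $[\xi,\eta]$ will play the part of a decreasing lap. Any $x_0\in(\xi,\eta)$ will serve as the base point.

\medskip
\noindent\textbf{Example: The model map.} We may take $A(s)=\lfloor s\rfloor$ and $B(s)=\lceil s\rceil-\frac12$. Then $[\xi,\eta]=[-\frac12,0]$ is an actual decreasing lap.

\subsection{Admissible pairs}
The next definition lets us treat rational and irrational $\omega$ together.

\begin{definition}
A pair $t^-\le t^+$ in $\cT_k$ is \emph{admissible} if, for all $j$ and all $(m,n)\ne(0,0)$ with $n\ge0$,
\begin{equation}\label{adm}
\begin{aligned}
t^-_{j+m}&\ge t^+_j+n\omega &&\text{if } m\ge nb,\\
t^+_{j+m}&\le t^-_j+n\omega &&\text{if } m\le na.
\end{aligned}
\end{equation}
A number $s$ is \emph{special} if $t_j^-<s<t_j^+$ for some $j$, and \emph{ordinary} otherwise.
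\end{definition}

Taking $(m,n)=(1,0)$ gives $t_j^+\le t_{j+1}^-$. The pair $(t,t)$ is admissible exactly when $t\in\tP$. For an admissible pair define
\begin{align*}
\phi(s)&=\max\{i+na: i\in\Z,\ n\ge0,\ t_i^-+n\omega<s\},\\
\psi(s)&=\min\{i+nb: i\in\Z,\ n\ge0,\ t_i^++n\omega>s\}.
\end{align*}
Since $t_i^\pm-i$ is bounded and $a<\omega<b$, only finitely many competitors lie above any given level in the first line, or below it in the second. So the extrema are attained. Put
\[
v=A\circ\phi,\qquad w=B\circ\psi .
\]
Both functions are in $\cM_k$.

\begin{lemma}\label{key}
For an admissible pair and every $s$:
\begin{enumerate}[(a)]
\item $v(s)\ge\eta+j$ if $s>t_j^-$, and $w(s)\le\xi+j$ if $s<t_j^+$.
\item If $s$ is ordinary, then $v(s)<w(s)$. If $t_j^-<s<t_j^+$, then $w(s)=\xi+j$ and $v(s)=\eta+j$.
\item Both $v(s+\omega)$ and $w(s+\omega)$ lie in $[F(v(s)),F(w(s))]$. In particular $v$ is a subsolution and $w$ is a supersolution.
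\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) comes from the competitors with $n=0$. For the rest we claim that, for $n,n'\ge0$,
\begin{equation}\label{sep}
t_i^-+n\omega<t_{i'}^++n'\omega\quad\text{implies}\quad i+na<i'+n'b,
\end{equation}
unless $i=i'$ and $n=n'=0$. This is clear if $(i,n)=(i',n')$, so assume otherwise. If $n\ge n'$, the second line of \eqref{adm} forces $i'-i>(n-n')a$, and so $i+na<i'+n'a\le i'+n'b$. If $n\le n'$, the first line forces $i-i'<(n'-n)b$, and so $i+na\le i+nb<i'+n'b$. This proves the claim.

Apply \eqref{sep} to the competitors that attain $\phi(s)$ and $\psi(s)$. It gives $\phi(s)\le\psi(s)$, with strict inequality when $s$ is ordinary. If $t_j^-<s<t_j^+$, we also have $\phi(s)\ge j\ge\psi(s)$, so both equal $j$. Lemma~\ref{align}(b) now gives (b).

Replacing $n$ by $n+1$ turns a competitor at $s$ into one at $s+\omega$, to which the exception in \eqref{sep} cannot apply. Hence
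\begin{align*}
\phi(s)+a&\le\phi(s+\omega), & \phi(s)+a&<\psi(s+\omega),\\
\psi(s+\omega)&\le\psi(s)+b, & \phi(s+\omega)&<\psi(s)+b.
\end{align*}
Since $F(v(s))=A(\phi(s)+a)$ and $F(w(s))=B(\psi(s)+b)$, these four inequalities give (c).
\end{proof}

\subsection{Irrational rotation numbers}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
For $t\in\tP$, let $\phi_t$, $v_t$ and $w_t$ come from the pair $(t,t)$. Every $s$ is ordinary, so $v_t<w_t$. By Lemma~\ref{iterate} the hull function $u_t=\Pi v_t$ lies between them. By Lemma~\ref{key}(a), its crossing sequence for any $x_0\in(\xi,\eta)$ is $t$. Adding a constant to $t$ translates $u_t$. So $\mu_t=\mu_{u_t}$ is well defined on $P$ and has skewness $t$.

If $|t_j-t'_j|\le\epsilon$ for all $j$, then $\phi_t^{-\epsilon}\le\phi_{t'}\le\phi_t^\epsilon$. These inequalities pass to $v_t$ and then to $u_t$, so $\|u_t-u_{t'}\|\le2k\epsilon$ by \eqref{squeeze}. Thus $t\mapsto\mu_t$ is a continuous injection of the compact set $P$.

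Finally, $\phi_{\tau t}=\phi_t-1$, and so $u_{\tau t}=u_t-1$. Hence $\tau$ corresponds to a generator of the deck group. The supports are uniquely ergodic minimal sets, so $\mu_t$ and $\mu_{t'}$ have the same projection to $S^1$ exactly when $t$ and $t'$ lie on one $\tau$-orbit in $P$. A point of $P$ fixed by $\tau^i$, $0<i<k$, has $t_i=i$. A small ball about an interior point off these hyperplanes therefore embeds in $P/\tau$.
\end{proof}

\subsection{The outer bound}

\begin{definition}
$F$ is \emph{extremal} if, for all $x$ and all $n\ge1$,
\[
F_+^n(x)\le x+m\ \text{ when } m\ge nb,\qquad F_-^n(x)\ge x+m\ \text{ when } m\le na .
\]
\end{definition}

By (R1) these inequalities always hold when $m>nb$ and $m<na$, respectively. In particular $F$ is extremal if $a$ and $b$ are irrational. So the next lemma proves Theorem~\ref{main}(c).

\begin{lemma}\label{outer}
Let $\omega$ be irrational and let $t$ be the crossing sequence of a hull function, for any base point. Then $t$ satisfies the inequalities \eqref{poly} with $m>nb$ and those with $m<na$. If $F$ is extremal, then $t\in\tP$.
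\end{lemma}

\begin{proof}
The sequence $t$ is nondecreasing, which covers $n=0$. Suppose $F_+^n(x_0)\le x_0+m$. For $s<t_j$ the hull function $u$ satisfies
\[
u(s+n\omega)=F^n(u(s))\le F_+^n(x_0+j)\le x_0+j+m,
\]
and so $s+n\omega\le t_{j+m}$. Letting $s\to t_j$ gives $t_{j+m}\ge t_j+n\omega$. The argument with $F_-$ is symmetric.
\end{proof}

\section{Rational rotation numbers}

In this section $\omega=p/q$ in lowest terms.

\subsection{Cubes and types}
A cube lies in $\tP$ exactly when its pair $(t^-,t^+)$ is admissible. Indeed, if $k\nmid m$, the coordinates $j$ and $j+m$ vary independently over the cube. If $k\mid m$, the inequalities \eqref{adm} hold automatically, because $|m-n\omega|$ is then a positive multiple of $\delta$.

\begin{definition}
Let $y<z<y+1$, and let $x$ enumerate a kfsm periodic orbit of $f_k$. The \emph{type} of $x$ relative to $(y,z)$ is the pair $(t^-,t^+)$ with entries in $\delta\Z$ such that, for all sites $s$,
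\[
x(s)\le y+j\iff s<t_j^-,\qquad x(s)\ge z+j\iff s>t_j^+ .
\]
\end{definition}

Changing the enumeration adds a constant in $\delta\Z$ to the type, and replacing $x$ by $x-1$ applies $\tau$. So a kfsm periodic orbit of $f$ has a type that is well defined modulo these operations. Theorem~\ref{periodic}(a) therefore follows from the next lemma.

\begin{lemma}\label{cubelem}
For every cube in $\tP$ there is a kfsm periodic orbit of $f_k$ whose type relative to $(\xi,\eta)$ is the pair $(t^-,t^+)$ of the cube.
\end{lemma}

\begin{proof}
For a site $s$, let $K(s)$ be the closed interval with endpoints $v(s)$ and $w(s)$. By Lemma~\ref{key}(a) and (b),
\begin{equation}\label{K}
\begin{aligned}
K(s)&\subset(-\infty,\xi+j] &&\text{if } s<t_j^-,\\
K(s)&=[\xi+j,\eta+j] &&\text{if } t_j^-<s<t_j^+,\\
K(s)&\subset[\eta+j,\infty) &&\text{if } s>t_j^+ .
\end{aligned}
\end{equation}
Let $X$ be the set of nondecreasing $x:\Sigma\to\R$ with $x(s+k)=x(s)+k$ and $x(s)\in K(s)$. It is a compact convex polytope, and it contains the restriction of $v$. By \eqref{K}, the condition $x(s)\le x(s+\delta)$ needs to be imposed only when both sites are ordinary.

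Define a continuous vector field on $X$ by
\[
V(x)(s)=\pm\bigl(x(s+\omega)-F(x(s))\bigr),
\]
with the plus sign at ordinary sites and the minus sign at special ones. We check that it points weakly into $X$ at each active constraint.

By Lemma~\ref{key}(c), the expression in parentheses is $\ge0$ when $x(s)=v(s)$ and $\le0$ when $x(s)=w(s)$. At an ordinary site $v(s)$ is the left endpoint of $K(s)$, and at a special site it is the right endpoint. In both cases $V(x)(s)$ points weakly into $K(s)$. If $x(s)=x(s+\delta)$ at two ordinary sites, then
\[
V(x)(s+\delta)-V(x)(s)=x(s+\delta+\omega)-x(s+\omega)\ge0 .
\]
Hence for each $x\in X$ we have $x+\lambda V(x)\in X$ for small $\lambda>0$.

Send $x$ to the point of $X$ nearest to $x+V(x)$. By Brouwer's theorem this map has a fixed point $x$, and there $\langle V(x),x'-x\rangle\le0$ for all $x'\in X$. Taking $x'=x+\lambda V(x)$ gives $V(x)=0$. So $x$ satisfies \eqref{enum}.

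An equality $x(s)=x(s+\delta)$ would propagate along $s+n\omega$ to all sites, which is impossible. Thus $x$ is strictly increasing. It takes no value in $\xi+\Z$ or $\eta+\Z$, since those points have rotation numbers $b$ and $a$. By \eqref{K} its type is $(t^-,t^+)$.
\end{proof}

\subsection{Counting cubes}

\begin{proof}[Proof of Theorem~\ref{periodic}(b)]
We have $\delta\to0$ as $n\to\infty$. Normalize cubes by $t_0^-=0$. There are $2^k$ choices for the set of residues $j$ with $t_j^+\ne t_j^-$. Fix one.

As in Lemma~\ref{polylem}, for $\omega$ near $\alpha$ the conditions \eqref{adm} reduce to a fixed finite list. They say that $t^-\in\delta\Z^{k-1}$ lies in a polytope whose defining constants converge to those of $P_k(a,b;\alpha)$. So this choice contributes $(\vol P_k(a,b;\alpha)+o(1))\,\delta^{1-k}$ cubes.

The map $\tau$ generates an action of $\Z/k\Z$ on the normalized cubes. A cube with nontrivial stabilizer has $t_i^-=i$ for some $0<i<k$, and there are $O(\delta^{2-k})$ of these. The formula follows.
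\end{proof}

\noindent\textbf{Example: The model map.} Take $[a,b]=[0,1]$, $k=2$ and $\omega=2/5$. Then $\delta=2/5$ and $\tP=\{\delta\le t_1-t_0\le4\delta\}$. Modulo constants there are four vertices, six edges and two squares. The map $\tau$ pairs them off, so $N_2(0,1;2/5)=6$.

\section{Bimodal maps and sharpness}

\subsection{Skewness is a complete invariant}
We call $F$ \emph{bimodal} if there are $y<z<y+1$ such that $F$ is nonincreasing on $[y,z]$ and nondecreasing on $[z,y+1]$. The increasing laps are $J_i=[z+i,y+i+1]$. By \eqref{xieta} the interval $(\xi,\eta)$ lies in no $J_i$. After changing $y$ and $z$ by an integer, we may therefore fix the base point $x_0\in(\xi,\eta)\cap(y,z)$.

Let $\Lambda$ be the closed set of points whose forward orbits stay in $\bigcup_iJ_i$. The \emph{itinerary} $I(x)$ of $x\in\Lambda$ lists the indices of the laps containing $x,F(x),F^2(x),\dots$. With the lexicographic order on integer sequences, $I$ is nondecreasing.

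\begin{lemma}\label{compare}
Let $F$ be bimodal and $\omega$ irrational. Let $u,u'$ be hull functions with crossing sequences $t,t'$.
\begin{enumerate}[(a)]
\item If $t_i<s<t_{i+1}$, then $u(s)\in J_i$.
\item $t\ge t'$ if and only if $u\le u'$ a.e.
\item Skewness is a homeomorphism from $\cN_{k,\omega}(F)$ onto a compact set $\Gamma\supset P$. If $F$ is extremal, then $\Gamma=P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $u$ and $F\circ u$ are strictly increasing, so $u$ takes at most one value in each decreasing lap. If (a) failed, $u$ would map all of $(t_i,s]$ or all of $[s,t_{i+1})$ into such a lap.

For (b), assume $t\ge t'$. Take $s<s'$ whose forward orbits under translation by $\omega$ avoid all $t_j$ and $t'_j$. By (a), each entry of $I(u(s))$ is at most the corresponding entry of $I(u'(s'))$. The inequality is strict whenever $(s+n\omega,s'+n\omega)$ contains some $t_j$, and this happens for some $n$. Hence $u(s)<u'(s')$. Letting $s'$ decrease to $s$ gives $u\le u'$ a.e. The converse is immediate.

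By (b), skewness is injective. Part (c) now follows from compactness, Theorem~\ref{main}(b) and Lemma~\ref{outer}.
\end{proof}

This proves the first assertion of Theorem~\ref{ball} and its part (a).

\begin{remark}\label{outerrk}
For every bimodal map and every irrational $\omega\in(a,b)$, the set $\Gamma$ is an absolute retract by Theorem~\ref{main}(a). By Lemma~\ref{outer}, it lies between $P$ and the polytope obtained from \eqref{poly} by dropping the inequalities with $m/n\in\{a,b\}$. For a map in Boyland's class $\mathcal G$, the substitution $\nu_{j+1}=t_{j+1}-t_j-\omega$ identifies $\Gamma$ with the parameter slice $\mathrm{HM}_{k\omega}$ of \cite{B2}.
\end{remark}

\subsection{Extremal sawtooth maps}
For $\beta\ge1$ let $G_\beta$ be the lift with $G_\beta(0)=0$ that has slope $\beta$ on $[0,y]$ and slope $-\beta$ on $[y,1]$, where $y=(\beta+1)/(2\beta)$.

\begin{lemma}\label{saw}
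For all $a<b$ there are $\beta>1$ and $\gamma$ such that $G_\beta+\gamma$ has rotation interval $[a,b]$ and is extremal.
\end{lemma}

\begin{proof}
Put
\begin{align*}
\gamma_+(\beta)&=\min\{\gamma:\rho((G_\beta)_++\gamma)\ge b\},\\
\gamma_-(\beta)&=\max\{\gamma:\rho((G_\beta)_-+\gamma)\le a\}.
\end{align*}
By monotonicity of $\rho$ we have $|\gamma_\pm(\beta)-\gamma_\pm(\beta')|\le\sup|G_\beta-G_{\beta'}|$, so both functions are continuous. Since $G_1$ is the identity, $\gamma_+(1)=b>a=\gamma_-(1)$.

On the other hand, $(G_\beta)_+(x)\ge x+(\beta-3)/2$ and $(G_\beta)_-(x)\le x+1$. Hence $\gamma_+(\beta)\to-\infty$ as $\beta\to\infty$, while $\gamma_-(\beta)\ge a-1$. So for some $\beta>1$ the two functions have a common value $\gamma$.

For $F=G_\beta+\gamma$, continuity of $\rho$ gives $\rho(F_-)=a$ and $\rho(F_+)=b$. For $\epsilon>0$ we have $\rho(F_+-\epsilon)<b$, so by (R1), $(F_+-\epsilon)^n(x)<x+m$ whenever $m\ge nb$. Letting $\epsilon\to0$ gives the first condition for extremality. The second is symmetric.
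\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $F$ be given by Lemma~\ref{saw}, with decreasing lap $[y,z]$. For irrational $\omega$ apply Lemma~\ref{compare}(c).

Let $\omega=p/q$, let $x$ enumerate a kfsm periodic orbit, and let $(t^-,t^+)$ be its type relative to $(y,z)$. The orbit has at most one point in each $(y+j,z+j)$, so its type defines a cube. We show that the type is admissible.

The case $n=0$ of \eqref{adm} holds because $z<y+1$. Let $n\ge1$ and $m\ge nb$, and put $s=t_j^+-\delta/2$. Then $x(s)<z+j$. The map $F_+$ is constant on $[y,z]$ and $F$ is extremal, so
\[
x(s+n\omega)\le F_+^n(z+j)=F_+^n(y+j)\le y+j+m .
\]
Thus $s+n\omega<t^-_{j+m}$, which means that $t_j^++n\omega\le t^-_{j+m}$. The second line of \eqref{adm} follows in the same way, using $s=t_j^-+\delta/2$ and $F_-$.

If $x$ and $x'$ have the same type, then $x(s)$ and $x'(s)$ lie in a common closed lap for every site $s$. Hence
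\[
|x(s+\omega)-x'(s+\omega)|=\beta\,|x(s)-x'(s)| .
\]
The difference $x-x'$ is periodic and $\beta>1$, so $x=x'$. Thus $f$ has at most $N_k(a,b;p/q)$ kfsm periodic orbits with rotation number $p/q$. Theorem~\ref{periodic}(a) gives equality.
\end{proof}

\begin{remark}
For these maps the dimension of a cube is the number of points of its orbit in the open decreasing laps of $S_k$. So the vertices correspond to the positive slope orbits counted in \cite{B2}. Allowing the other orbits multiplies the count asymptotically by $2^k$, which corrects the factor of two suggested in \cite[Section 13.2]{B2}.
\end{remark}

\section{The shape of the parameter set}

This section proves Theorem~\ref{ball}(b). Let $F$ be bimodal and $\omega$ irrational, and let $\tG\subset\cT_k$ be the set of crossing sequences of hull functions. We use the following results from piecewise linear (PL) topology. The first two are in \cite[Chapter 3]{RS}.
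\begin{enumerate}[(P1)]
\item Two PL $n$-balls that meet in an $(n-1)$-ball in the boundary of each have a PL ball as their union. The closure of the complement of a PL $n$-ball in a PL $n$-sphere is a PL ball (Newman).
\item A compact collapsible PL manifold is a PL ball (Whitehead).
\item A compact polyhedron $Y$ is collapsible if there is a PL map $h:Y\times[0,1]\to Y$ such that $h_0$ is the identity, $h_1$ is constant, and $h_\lambda\circ h_{\lambda'}=h_{\max(\lambda,\lambda')}$ (Gorelov \cite[Theorem 1]{Go}).
\end{enumerate}

\subsection{Kneading conditions}
Let $\theta^+$ be the largest point of $\Lambda$ that is at most $F(y)$, and let $\theta^-$ be the smallest that is at least $F(z)$. Put $\kappa^\pm=I(\theta^\pm)$. Adding an integer to a sequence means adding it to every entry. For $t\in\cT_k$ define sequences $\iota_j^\pm=\iota_j^\pm(t)$ by
\[
(\iota_j^-)_n=\max\{i:t_i<t_j+n\omega\},\qquad(\iota_j^+)_n=\max\{i:t_i\le t_j+n\omega\},\qquad n\ge1 .
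\]
The next lemma is a version of the usual kneading criterion; compare \cite{AM,B2}.

\begin{lemma}\label{knead}
A sequence $t\in\cT_k$ is in $\tG$ if and only if, for all $j$,
\[
(U_j)\quad t_j\le t_{j+1}\ \text{ and }\ \iota_j^-\le\kappa^++j,\qquad\qquad(L_j)\quad\iota_j^+\ge\kappa^-+j .
\]
\end{lemma}

\begin{proof}
Let $u$ have crossing sequence $t$. By Lemma~\ref{compare}(a), the point $F(u(t_j^-))$ lies in $\Lambda$, is at most $F(y)+j$, and has itinerary $\iota_j^-$. Here $u(t_j^-)$ denotes the left limit of $u$ at $t_j$. This gives $(U_j)$, and $(L_j)$ is symmetric.

Conversely, assume the conditions. Call $s$ regular if no $s+n\omega$ with $n\ge0$ equals a $t_j$. For regular $s$ define $i_n$ by $t_{i_n}<s+n\omega<t_{i_n+1}$. Then for every $n$,
\[
\kappa^-+i_n\le\iota^+_{i_n}\le(i_{n+1},i_{n+2},\dots)\le\iota^-_{i_n+1}\le\kappa^++i_n+1 .
\]

We show by induction on $r$ that each block $i_n\dots i_{n+r}$ begins the itinerary of a point of $\Lambda$. This is clear for $r=0$. Suppose $I(x)$ begins with $i_{n+1}\dots i_{n+r}$. The interval $F(J_{i_n})=[F(z)+i_n,F(y)+i_n+1]$ has length at least one, so it contains $\theta^-+i_n$ and $\theta^++i_n+1$. If $x$ lies to its left, then
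\[
I(x)\le\kappa^-+i_n\le(i_{n+1},i_{n+2},\dots),
\]
so we may replace $x$ by $\theta^-+i_n$ without changing the initial block. If $x$ lies to its right, we may likewise replace it by $\theta^++i_n+1$. A preimage of $x$ in $J_{i_n}$ completes the induction.

By compactness there is a least point $u(s)\in\Lambda$ with itinerary $(i_0,i_1,\dots)$. Since $\omega$ is irrational, this itinerary is strictly increasing in the regular point $s$. Hence $u$ is increasing, and $u(s')<F(u(s))<u(s'')$ whenever $s'<s+\omega<s''$ are regular. So $u(s^-)$, taken along regular points, defines a hull function with crossing sequence $t$.
\end{proof}

Call $\omega$ \emph{exceptional} if $\kappa^+_n-n\omega$ or $\kappa^-_n-n\omega$ is bounded in $n$. There are at most two such values, and they depend only on $F$.

\medskip
\noindent\textbf{Standing assumption:} From now on $\omega$ is not exceptional.
\medskip

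By \eqref{bound}, the numbers $(\iota_j^\pm)_n-j-n\omega$ are bounded uniformly over all $t$ within distance one of a nondecreasing sequence. So there is an $M$ such that, for these $t$, neither of the sequences $\iota_j^\pm$ agrees with $\kappa^++j$ or with $\kappa^-+j$ in the first $M$ places. All comparisons in Lemma~\ref{knead} are thus strict, and they are decided by finitely many linear inequalities in $t$. Since $\Gamma$ is compact, it is a polyhedron.

\subsection{Collapsibility}

\begin{lemma}\label{collapse}
$\Gamma$ is collapsible.
\end{lemma}

\begin{proof}
Let $t,t'\in\tG$ have left continuous hull functions $u,u'$. By Lemmas~\ref{iterate} and~\ref{compare}(b), the crossing sequence $t\wedge t'$ of $\Pi\max(u,u')$ is the greatest element of $\tG$ below both $t$ and $t'$. The operation $\wedge$ preserves order and commutes with adding a constant to both arguments. It is therefore $1$-Lipschitz in the maximum norm.

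Represent $\Gamma$ as $Y=\{t\in\tG:\min_j(t_j-j)=0\}$, and put
\[
h_\lambda(t)=t\wedge\bigl(t^\circ+k(1-\lambda)\bigr),\qquad0\le\lambda\le1 .
\]
For $t\in Y$ we have $t^\circ\le h_\lambda(t)\le t\le t^\circ+k$. So $h_\lambda$ maps $Y$ to itself, $h_0$ is the identity, and $h_1\equiv t^\circ$. Associativity of $\wedge$ gives $h_\lambda\circ h_{\lambda'}=h_{\max(\lambda,\lambda')}$.

The graph of $h$ is compact, and it is defined by a first order formula in linear inequalities. By Fourier--Motzkin elimination it is a polyhedron. So $h$ is PL, and (P3) applies.
\end{proof}

\subsection{Local structure}
Fix $t\in\tG$. Write $j\to i$ if $t_i=t_j+n\omega$ for some $n\ge1$, or if $t_i=t_j$ and $i>j$. Since $\omega$ is irrational, this relation has no cycles modulo $k$. List the residues as $j_1,\dots,j_k$ so that $i$ comes earlier than $j$ whenever $j\to i$.

Let $e$ be a small sequence of period $k$. The truth of $(U_j)$ at $t+e$ is a monotone Boolean function of the statements $e_j\le e_i$ with $j\to i$, and it is true when they all hold. So $(U_j)$ is equivalent to $e_j\le r_j(e)$, where $r_j$ is $+\infty$ or a maximum of minima of earlier coordinates. Likewise $(L_j)$ is equivalent to $e_j\ge\ell_j(e)$, where $\ell_j$ is $-\infty$ or a minimum of maxima of earlier coordinates.

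Let $C_\nu\subset\R^\nu$ be the cone in the coordinates $j_1,\dots,j_\nu$ cut out by their conditions $\ell_j\le e_j\le r_j$. It is invariant under adding constants, and near $t$ the set $\tG$ coincides with $t+C_k$.

\begin{lemma}\label{nopinch}
If $\nu\ge2$ and $j=j_\nu$, then $\ell_j<r_j$ on the interior of $C_{\nu-1}$.
\end{lemma}

\begin{proof}
Suppose $r_j(e)\le\ell_j(e)$ at an interior point $e$, which we scale to be small. Put $e_j=r_j(e)$, set the later coordinates equal to zero, and let $t'=t+e$. All itineraries below are those of $t'$. Applying a power of $\tau$, we may assume $j=0$.

A slight increase of $e_i$ changes the first $M$ entries of $\iota_i^-$ into those of $\iota_i^+$. A slight decrease changes those of $\iota_i^+$ into those of $\iota_i^-$. For $i$ earlier than $0$, both changes preserve $(U_i)$ and $(L_i)$, so
\begin{equation}\label{earlier}
t'_i<t'_{i+1},\qquad\kappa^-+i<\iota_i^-\le\iota_i^+<\kappa^++i .
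\end{equation}
For $i=0$, the decrease violates $(L_0)$ and the increase violates $(U_0)$. So $\iota_0^-<\kappa^-$, and either $t'_0\ge t'_1$ or $\iota_0^+>\kappa^+$. If $t'_0\ge t'_1$, then $t_0=t_1$, so the index $1$ is earlier than $0$. This gives $\iota_0^-\ge\iota_1^->\kappa^-+1$, a contradiction. Hence $\iota_0^+>\kappa^+$.

Let $\chi=(\lfloor n\omega\rfloor)_{n\ge1}$. Lemma~\ref{knead} applied to $t^\circ\in\tP\subset\tG$ gives $\kappa^-\le\chi\le\kappa^+$. Thus
\begin{equation}\label{chain}
\iota_0^-<\kappa^-\le\chi\le\kappa^+<\iota_0^+ .
\end{equation}

The two outer sequences first differ at some place $n\le M$. There $t'_0+n\omega=t'_m$, where $m=(\iota_0^+)_n$. Since $e$ is small, $t_0+n\omega=t_m$, so every $i$ with $t_i=t_m$ is earlier than $0$. By \eqref{earlier}, $t'_{m-1}<t'_m$. Writing $W$ for the common initial block and concatenating, we get
\[
\iota_0^-=W\,(m-1)\,\iota_m^-,\qquad\iota_0^+=W\,m\,\iota_m^+ .
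\]
Define $\Phi^-(\sigma)=W\,(m-1)\,(\sigma+m)$ and $\Phi^+(\sigma)=W\,m\,(\sigma+m)$. By \eqref{earlier} with $i=m$ and \eqref{chain},
\[
\Phi^-(\kappa^-)<\kappa^-,\qquad\kappa^+<\Phi^+(\kappa^+).
\]

By \eqref{chain}, $\chi$ begins with $W\,(m-1)$ or with $W\,m$. In the first case $n\omega<m$, so $\chi_{n+r}\le\chi_r+m$ for all $r$. Therefore
\[
\Phi^-(\kappa^-)<\kappa^-\le\chi\le\Phi^-(\chi).
\]
If $\kappa^-$ and $\chi$ agree in the first $l\ge0$ places, then the two outer sequences agree in the first $l+n$ places, and hence so do $\kappa^-$ and $\chi$. Thus $\kappa^-=\chi$, which contradicts the display. In the second case $n\omega>m$, and
\[
\Phi^+(\chi)\le\chi\le\kappa^+<\Phi^+(\kappa^+)
\]
is contradictory in the same way.
\end{proof}

\begin{lemma}\label{graph}
Let $E$ be a PL ball, and let $g:E\to\R$ be PL and positive on the interior of $E$. Then $E'=\{(e,x):0\le x\le g(e)\}$ is a PL ball.
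\end{lemma}

\begin{proof}
The set $\{(e,x):-1\le x\le g(e)\}$ is PL homeomorphic to $E\times[0,1]$. Attach a cone on its boundary to get a PL sphere. Since $g>0$ on the interior of $E$, the cone meets $E\times[-1,0]$ exactly in the ball $(E\times\{-1\})\cup(\partial E\times[-1,0])$. By (P1), the union of the cone and $E\times[-1,0]$ is a ball, and so is the closure of its complement, which is $E'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ball}(b)]
Normalize by $e_{j_1}=0$. Put $E_1=\{0\}$ and, with $j=j_\nu$,
\[
E_\nu=\{(e,e_j):e\in E_{\nu-1},\ \max(\ell_j(e),-\nu)\le e_j\le\min(r_j(e),\nu)\}.
\]
Finite values of $\ell_j$ and $r_j$ on $E_{\nu-1}$ have absolute value at most $\nu-1$. By Lemma~\ref{nopinch}, the lower bound is therefore strictly less than the upper bound on the interior of $E_{\nu-1}$. After a PL shear, Lemma~\ref{graph} shows inductively that $E_\nu$ is a PL ball of dimension $\nu-1$.

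The ball $E_k$ is a neighborhood of $0$ in $C_k\cap\{e_{j_1}=0\}$. Since $t$ was arbitrary, $\Gamma$ is a compact PL manifold of dimension $k-1$. It is collapsible by Lemma~\ref{collapse}, and so it is a PL ball by (P2).
\end{proof}

\end{document}
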